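\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\DG}{\Delta_\Gamma}
\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Hp}{\mathbf{H}^1_{t,\perp}(\Gamma)}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

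\title[Stokes--Cahn--Hilliard system: well-posedness by contraction]{Surface Stokes--Cahn--Hilliard System:\\ Well-Posedness by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Surface Stokes--Cahn--Hilliard system, well-posedness, energy equality, continuous dependence, contraction mapping}
\subjclass[2020]{35Q35, 35K58, 35B30, 35R01}

\begin{abstract}
We give a short proof of the well-posedness theorem of Olshanskii and Shakipov for the Stokes--Cahn--Hilliard system on a closed $C^2$ hypersurface of dimension two or three. The theorem provides a unique global weak solution for every $H^1$ initial phase field, together with the energy equality, mass conservation, and Lipschitz dependence on the data in the energy norms. We eliminate the velocity, the pressure, and the chemical potential, and show that the remaining scalar equation is semilinear and subcritical in the energy space. One contraction estimate then gives existence, uniqueness, and continuous dependence. The linear theory it requires is an identity for Fourier coefficients.
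\end{abstract}

\maketitle

\section{Introduction}

The lipids of a multicomponent membrane can separate into domains that drift and merge. Diffuse-interface models describe this process by a Cahn--Hilliard equation coupled to a tangential viscous flow, and their predictions have been tested against microscopy~\cite{Wang2022}. Dropping inertia, which is small at these scales, leads to the surface Stokes--Cahn--Hilliard system.

This paper gives a short proof of the basic theorem for that system, due to Olshanskii and Shakipov~\cite[Theorems~4.1, 4.4, and 4.5]{OS}. On a closed $C^2$ hypersurface of dimension $d=2,3$, every initial phase field in $H^1$ generates a unique global weak solution. The solution conserves mass and satisfies the energy equality, and all its components depend on the datum in a locally Lipschitz way, also when the mean varies. We keep the hypotheses, the solution class, and the norms of~\cite{OS}.

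Models with inertia are analyzed in, e.g., \cite{Abels2009} for Euclidean domains and \cite{ElliottSales} for evolving surfaces. The closest inertia-free predecessor of~\cite{OS} is the work of Bosia, Conti, and Grasselli~\cite{BCG} on the Cahn--Hilliard--Brinkman system in Euclidean domains, which includes the Stokes case. They construct solutions by the Galerkin method and prove $H^1$ stability, for data with equal means, by an energy estimate for differences. The argument in~\cite{OS} has a similar plan. Existence comes from a Galerkin scheme and the Aubin--Lions--Simon lemma. Stability comes from an error system and Gr\"onwall's inequality, after a regularity step based on Agmon's inequality and $W^{2,6}$ elliptic estimates. A further argument, with a chain rule for convex functionals, turns the energy inequality into an equality. We know of no other proof on surfaces; the sequel~\cite{OS2} quotes the result.

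We replace these three arguments by one estimate. Without inertia, the phase field $c(t)$ determines all other unknowns at time $t$, so the system is a scalar equation
\[
\pa_t c+M\eps(1-\DG)^2c=F(c).
\]
The linear part is solvable in the energy class for right-hand sides that are $L^2$ in time with values in $H^1(\G)'$. The point is that $F$ does better: it is Lipschitz from bounded sets of the energy class into $L^{8/3}$ in time. On an interval of length $\tau$ this gains a factor $\tau^{1/8}$, and Banach's theorem applies with a step that depends only on the $H^1$ norm of the datum. The energy equality lets us repeat the step. The coupling terms in $F$ are built from bounded bilinear maps, so the potential is the only term whose differences have to be estimated by hand. We need no approximate system, weak limit, or error system, and none of the regularity tools listed above. Regularity of Killing fields is not used either.

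The general scheme is classical for semilinear parabolic equations~\cite{Henry}. Maximal regularity has been used to solve the Cahn--Hilliard equation in~\cite{PRZ}, and the Cahn--Hilliard--Biot system, locally in time, in~\cite{AH}. Our estimate for the potential, the elliptic bootstrap, and the use of $L^4$-in-time $H^2$ bounds are variants of steps in~\cite{BCG} and~\cite{OS}. The fourth-order form of the equation and a spectral scale of norms also appear in~\cite{OS}, where they serve to prove higher regularity of a solution already constructed. Our contribution is to show that this form yields the entire well-posedness theorem at the energy level. The higher regularity theorem and the finite element method of~\cite{OS} are separate results that we do not discuss.

Section~\ref{sec:eq} states the model, and Section~\ref{sec:prelim} solves the two linear problems we need. Section~\ref{sec:weak} reduces the weak formulation to the scalar equation and proves the main result, Theorem~\ref{thm:main}. For completeness, Appendix~\ref{sec:aux} derives Korn's inequality on $C^2$ hypersurfaces.

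\section{Governing equations}\label{sec:eq}

Throughout, $\G\subset\R^{d+1}$ is a compact connected $C^2$ hypersurface without boundary, and $d\in\{2,3\}$. Let $\bn$ be its unit normal and $\bP:=\mathbf I-\bn\bn^T$. We write $\nG v$ for the tangential gradient of a scalar and $\nG\bw:=\bP(\nabla\bw)\bP$ for the covariant derivative of a vector field. The symmetric part and the trace of $\nG\bw$ are $D_\G\bw$ and $\divG\bw$, and $\DG:=\divG\nG$. The $L^2(\G)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $v^\#:=v-|\G|^{-1}(v,1)$. The Killing fields form the space
\[
E:=\{\be\in H^1(\G)^{d+1}:\ \be\cdot\bn=0,\ D_\G\be=0\}.
\]

Fix positive constants $\eta,\sigma,M,\eps$ and a potential $f_0$. The unknowns are a tangential velocity $\bu$ that is $L^2$-orthogonal to $E$, a pressure $p$, a phase field $c$ with $c(0)=c_0$, and a chemical potential $\mu$. They satisfy
\begin{equation}\label{eq:sch}
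\begin{aligned}
-2\eta\,\bP\divG D_\G\bu+\nG p&=\sigma\mu^\#\nG c, &\qquad \divG\bu&=0,\\
\pa_tc+\bu\cdot\nG c&=M\DG\mu, & \mu&=\eps^{-1}f_0'(c)-\eps\DG c.
\end{aligned}
\end{equation}
The force differs from $-\sigma c\nG\mu$ by a gradient, which is absorbed in $p$ as in the weak formulation of~\cite{OS}. The free energy is
\[
\cE[v]:=\sigma\Big(\frac\eps2\|\nG v\|^2+\eps^{-1}(f_0(v),1)\Big).
\]
The energy equality and the conservation of mass read
\begin{equation}\label{eq:laws}
\cE[c(t)]+\int_0^t\big(2\eta\|D_\G\bu\|^2+\sigma M\|\nG\mu\|^2\big)\ds=\cE[c_0],\qquad (c(t),1)=(c_0,1).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

Boldface marks spaces of vector fields, the subscript $t$ tangential fields, and the subscript $\#$ functions with zero mean. We let $\Hp$ consist of the fields in $\bH^1_t(\G)$ that are $L^2$-orthogonal to $E$. Constants $C$ depend only on $\G$, $f_0$, $\eta$, $\sigma$, $M$, and $\eps$, with any further dependence shown by a subscript. In particular, they do not depend on the time interval.

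We use the embeddings $H^1(\G)\subset L^6(\G)$ and $H^2(\G)\subset L^\infty(\G)$, Rellich's theorem, Poincar\'e's inequality, and the formula $(\nG v,\bw)=-(v,\divG\bw)$ for $v\in H^1(\G)$ and $\bw\in\bH^1_t(\G)$. We also need two standard estimates. First, for $q\in L^2_\#(\G)$ the weak solution $\psi\in H^1_\#(\G)$ of $\DG\psi=q$ satisfies
\begin{equation}\label{eq:H2}
\|\psi\|_{H^2(\G)}\le C\|q\|;
\end{equation}
see~\cite[Section~2.2]{BDN} for $C^2$ hypersurfaces. The second is Korn's inequality (Appendix~\ref{sec:aux}):
\begin{equation}\label{eq:korn}
\|\bw\|_{\bH^1(\G)}\le C\|D_\G\bw\|\qquad\text{for all }\bw\in\Hp .
\end{equation}

The next lemma is the usual surface Stokes theory; cf.~\cite[Section~4]{JOR}.

\begin{lemma}[Stokes problem]\label{lem:stokes}
For each $\ell\in\Hp'$ there is exactly one pair $(\bu,p)\in\Hp\times L^2_\#(\G)$ such that $\divG\bu=0$ and
\[
2\eta(D_\G\bu,D_\G\bw)-(p,\divG\bw)=\ell(\bw)\qquad\text{for all }\bw\in\Hp.
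\]
It depends linearly on $\ell$, and $\|\bu\|_{\bH^1(\G)}+\|p\|\le C\|\ell\|_{\Hp'}$.
\end{lemma}

\begin{proof}
Let $\bV$ be the divergence-free subspace of $\Hp$. By \eqref{eq:korn} and the Lax--Milgram lemma, the equations with $\bw\in\bV$ determine $\bu\in\bV$ and bound it. For $q\in L^2_\#(\G)$ put $Gq:=\nG\psi$, with $\psi$ as in \eqref{eq:H2}. Killing fields are divergence-free and hence orthogonal to gradients. Thus $G:L^2_\#(\G)\to\Hp$ is bounded, and $\divG Gq=q$. The equations with $\bw=Gq$ read
\[
(p,q)=2\eta(D_\G\bu,D_\G Gq)-\ell(Gq),
\]
which determines $p$ and bounds it. These two kinds of test fields suffice, because $\bw-G\divG\bw\in\bV$ for every $\bw\in\Hp$.
\end{proof}

Let $A:=1-\DG$, understood weakly. Take an $L^2$-orthonormal basis of eigenfunctions, $A\varphi_k=\lambda_k\varphi_k$ with $\lambda_k\ge1$. For an integer $s$, let $V_s$ be the space of series $v=\sum_kv_k\varphi_k$ with
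\[
\|v\|_s^2:=\sum_k\lambda_k^sv_k^2<\infty,
\]
and let $\Pi_Nv$ be the $N$th partial sum. Then $V_1=H^1(\G)$, $V_0=L^2(\G)$, and $V_{-1}=H^1(\G)'$, and $A$ maps $V_{s+2}$ isometrically onto $V_s$. We denote the pairing of $V_{-1}$ with $V_1$ by $\langle\cdot,\cdot\rangle$. By \eqref{eq:H2}, $V_2$ embeds in $H^2(\G)$. We never compare $V_3$ with a Sobolev space, which is why $C^2$ geometry is enough. The Cauchy--Schwarz, Sobolev, and H\"older inequalities give
\begin{equation}\label{eq:interp}
\|v\|_2^2\le\|v\|_1\|v\|_3,\qquad \|\nG v\|_{\bL^6}\le C\|v\|_2,\qquad \|\nG v\|_{\bL^3}^2\le\|\nG v\|\,\|\nG v\|_{\bL^6}\le C\|v\|_1\|v\|_2 .
\end{equation}

For a bounded interval $J$, the energy class is the Banach space
\begin{gather*}
X(J):=C(\overline J;V_1)\cap L^2(J;V_3)\cap H^1(J;V_{-1}),\\
\|z\|_{X(J)}^2:=\max_{\overline J}\|z\|_1^2+\int_J\big(\|z\|_3^2+\|\pa_tz\|_{-1}^2\big)\ds .
\end{gather*}
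Its closed ball of radius $\rho$ about zero is $\cB_\rho(J)$. Squaring the first inequality in \eqref{eq:interp}, raising the last to the fourth power, and integrating in time, we obtain
\begin{equation}\label{eq:embed}
\|z\|_{L^4(J;V_2)}+\|\nG z\|_{L^8(J;\bL^3)}\le C\|z\|_{X(J)}.
\end{equation}

\begin{lemma}[linear parabolic problem]\label{lem:linear}
Let $\kappa:=M\eps$, $J=(t_0,t_1)$, $z^0\in V_1$, and $g\in L^2(J;V_{-1})$. The problem
\[
\pa_tz+\kappa A^2z=g,\qquad z(t_0)=z^0,
\]
has exactly one solution in $L^2(J;V_3)\cap H^1(J;V_{-1})$. It belongs to $X(J)$, its partial sums $\Pi_Nz$ converge to it in $X(J)$, and, with $C_0\ge1$ depending only on $\kappa$,
\begin{equation}\label{eq:linear}
\|z\|_{X(J)}\le C_0\big(\|z^0\|_1+\|g\|_{L^2(J;V_{-1})}\big).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of a solution are determined by $z_k'+\kappa\lambda_k^2z_k=g_k$ and $z_k(t_0)=z^0_k$. Square this equation and divide by $\lambda_k$:
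\[
\lambda_k^{-1}(z_k')^2+\kappa^2\lambda_k^3z_k^2+\kappa\lambda_k(z_k^2)'=\lambda_k^{-1}g_k^2 .
\]
Integrating over $(t_0,t)$ and summing over $N<k\le N'$ gives \eqref{eq:linear} for this block of modes of the solution and the data. Hence the partial sums are Cauchy in $X(J)$. Their limit solves the problem and satisfies \eqref{eq:linear}.
\end{proof}

\section{Weak formulation}\label{sec:weak}

The potential is subject to the same condition as in~\cite{OS}.

\begin{assump}\label{as:pot}
The function $f_0\in C^{2,1}_{loc}(\R)$ is nonnegative, and there is $L>0$ with $|f_0'''(s)|\le L(1+|s|)$ for a.e.\ $s\in\R$.
\end{assump}

Define $b(\bw,c,v):=(\bw\cdot\nG c,v^\#)$. H\"older's inequality with the exponents $6,3,2$, taken in two orders, yields
\begin{equation}\label{eq:b}
|b(\bw,c,v)|\le C\|\bw\|_{\bH^1(\G)}\|\nG c\|_{\bL^3}\|v\|,\qquad
|b(\bw,c,v)|\le C\|\bw\|_{\bH^1(\G)}\|c\|_1\|v\|_1 .
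\end{equation}
Let $I=(0,T)$ and $c_0\in H^1(\G)$. A \emph{weak solution} of \eqref{eq:sch} on $I$ consists of
\[
\begin{aligned}
&\bu\in L^2(I;\Hp), &\qquad& c\in L^\infty(I;H^1(\G))\cap H^1(I;H^1(\G)'),\\
&p\in L^2(I;L^2_\#(\G)), && \mu\in L^2(I;H^1(\G)),
\end{aligned}
\]
such that $c(0)=c_0$ and, at almost every time,
\begin{subequations}\label{eq:weak}
\begin{align}
2\eta(D_\G\bu,D_\G\bw)-(p,\divG\bw)&=\sigma b(\bw,c,\mu), \label{eq:mom}\\
(q,\divG\bu)&=0, \label{eq:div}\\
\langle\pa_tc,v\rangle+b(\bu,c,v)+M(\nG\mu,\nG v)&=0, \label{eq:phase}\\
\eps^{-1}(f_0'(c),g)+\eps(\nG c,\nG g)&=(\mu,g) \label{eq:chem}
\end{align}
\end{subequations}
for all $\bw\in\Hp$, $q\in L^2_\#(\G)$, and $v,g\in H^1(\G)$. Since $\divG\bu$ has zero mean, \eqref{eq:div} says that $\divG\bu=0$.

\subsection{Reduction to a scalar equation}

Put $h(s):=\eps^{-1}f_0'(s)-\eps s$, so that \eqref{eq:chem} becomes $\mu=\eps Ac+h(c)$. Assumption~\ref{as:pot} implies
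\begin{equation}\label{eq:growth}
|h(s)|\le C(1+|s|^3),\qquad |h'(s)|\le C(1+s^2),\qquad |h'(s)-h'(r)|\le C(1+|s|+|r|)|s-r| .
\end{equation}

\begin{lemma}[the potential term]\label{lem:h}
The map $y\mapsto h(y)$ takes $V_2$ into $V_1$. If $y,z\in V_2$ and $\|y\|_1,\|z\|_1\le\rho$, then
\[
\|h(y)-h(z)\|_1\le C_\rho\big(\|y-z\|_2+\|y\|_2\|y-z\|_1\big),\qquad \|h(y)\|_1\le C_\rho(1+\|y\|_2).
\]
\end{lemma}

\begin{proof}
Functions in $V_2$ are bounded, so $h(y)\in V_1$ and $\nG h(y)=h'(y)\nG y$. By \eqref{eq:growth} and H\"older's inequality,
\begin{align*}
\|h(y)-h(z)\|&\le C\|1+y^2+z^2\|_{L^3}\|y-z\|_{L^6},\\
\|(h'(y)-h'(z))\nG y\|&\le C\big\|1+|y|+|z|\big\|_{L^6}\|y-z\|_{L^6}\|\nG y\|_{\bL^6},\\
\|h'(z)\nG(y-z)\|&\le C\|1+z^2\|_{L^3}\|\nG(y-z)\|_{\bL^6}.
\end{align*}
Add these bounds and use $V_1\subset L^6(\G)$ and \eqref{eq:interp}. The second assertion follows by taking $z=0$.
\end{proof}

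For $c\in V_2$ set
\[
\mu(c):=\eps Ac+h(c)\in V_0 .
\]
Let $(\bu(c),p(c))$ be the pair given by Lemma~\ref{lem:stokes} for $\ell=\sigma b(\cdot,c,\mu(c))$, and define
\[
F(c):=M\mu(c)-MAh(c)-b(\bu(c),c,\cdot)\in V_{-1}.
\]
Both uses of $b$ are justified by \eqref{eq:b}. The scalar equation is
\begin{equation}\label{eq:scalar}
\pa_tc+\kappa A^2c=F(c).
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}[subcritical Lipschitz bounds]\label{lem:lip}
For every $\rho>0$ there is $K_\rho$ such that, whenever $|J|\le1$, the maps
\[
c\mapsto\mu(c)\in L^2(J;V_1),\qquad c\mapsto(\bu(c),p(c))\in L^{8/3}(J;\bH^1(\G)\times L^2(\G)),
\]
and $c\mapsto F(c)\in L^{8/3}(J;V_{-1})$ are bounded by $K_\rho$ and $K_\rho$-Lipschitz on $\cB_\rho(J)$.
\end{lemma}

\begin{proof}
Call a map on $X(J)$ \emph{admissible} if it is bounded and Lipschitz on each ball $\cB_\rho(J)$, with constants independent of $J$. Admissibility is preserved by sums and by linear or bilinear operations that are bounded uniformly in $J$. For a bilinear $Q$ this follows from $Q(y,z)-Q(y',z')=Q(y-y',z)+Q(y',z-z')$. Since $|J|\le1$, it is also preserved when the time exponent is lowered. We follow the definition of $F$.
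\begin{enumerate}
\item Lemma~\ref{lem:h} and \eqref{eq:embed} show that $h(c)$ is admissible in $L^4(J;V_1)$.
\item The linear map $c\mapsto Ac$ is bounded into $L^4(J;V_0)$ by \eqref{eq:embed}, and into $L^2(J;V_1)$ by the definition of $X(J)$. Hence $\mu(c)$ is admissible in both spaces.
\item The solution of \eqref{eq:mom}--\eqref{eq:div} is bilinear in $(c,\mu)$. Lemma~\ref{lem:stokes}, the first bound in \eqref{eq:b}, and $\frac18+\frac14=\frac38$ give
\[
\|\bu\|_{L^{8/3}(J;\bH^1)}+\|p\|_{L^{8/3}(J;L^2)}\le C\|\nG c\|_{L^8(J;\bL^3)}\|\mu\|_{L^4(J;V_0)} .
\]
By \eqref{eq:embed} and (2), the pair $(\bu(c),p(c))$ is admissible in these norms.
\item The second bound in \eqref{eq:b} gives
\[
\|b(\bu,c,\cdot)\|_{L^{8/3}(J;V_{-1})}\le C\|\bu\|_{L^{8/3}(J;\bH^1)}\|c\|_{L^\infty(J;V_1)} .
\]
By (3), $b(\bu(c),c,\cdot)$ is admissible in $L^{8/3}(J;V_{-1})$.
\end{enumerate}
By (1) and (2), the other two terms of $F$ are admissible in $L^4(J;V_{-1})$, hence in $L^{8/3}(J;V_{-1})$.
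\end{proof}

On a longer interval the three maps remain well defined and continuous, as one sees by cutting it into pieces of length at most one.

\begin{lemma}[equivalence]\label{lem:equiv}
The weak solutions on $I$ are precisely the quadruples $(\bu(c),p(c),c,\mu(c))$ in which $c\in X(I)$ solves \eqref{eq:scalar} with $c(0)=c_0$.
\end{lemma}

\begin{proof}
Let $(\bu,p,c,\mu)$ be a weak solution, so that $\eps Ac=\mu-h(c)$. By \eqref{eq:growth} and $V_1\subset L^6(\G)$ we have $h(c)\in L^\infty(I;V_0)$, and therefore $c\in L^2(I;V_2)$. Lemma~\ref{lem:h} now gives $h(c)\in L^2(I;V_1)$, and therefore $c\in L^2(I;V_3)$. Lemma~\ref{lem:linear} with $g=\pa_tc+\kappa A^2c$ shows that $c\in X(I)$. We have $\mu=\mu(c)$, and $(\bu,p)=(\bu(c),p(c))$ by uniqueness in Lemma~\ref{lem:stokes}. Equation \eqref{eq:phase} reads
\[
\pa_tc+b(\bu,c,\cdot)+MA\mu-M\mu=0,
\]
which is \eqref{eq:scalar} because $MA\mu=\kappa A^2c+MAh(c)$.

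Conversely, let $c\in X(I)$ solve \eqref{eq:scalar}. The quadruple lies in the required spaces by Lemma~\ref{lem:lip}. It satisfies \eqref{eq:phase} by the same computation, and the other three equations by definition.
\end{proof}

\subsection{Well-posedness}

We first show that no weak solution can grow in $H^1(\G)$.

\begin{lemma}[energy equality]\label{lem:energy}
Every weak solution satisfies \eqref{eq:laws} for all $t\in[0,T]$. If $\|c_0\|_1\le R$, then $\|c(t)\|_1\le R_1$ on $[0,T]$, where $R_1\ge R$ depends on $R$ but not on $T$.
\end{lemma}

\begin{proof}
The partial sum $c_N:=\Pi_Nc$ is a finite combination of bounded functions with absolutely continuous coefficients. The ordinary chain rule gives
\[
\cE[c_N(t)]-\cE[c_N(0)]=\sigma\int_0^t\langle\pa_tc_N,\mu(c_N)\rangle\ds .
\]
By Lemmas~\ref{lem:equiv} and~\ref{lem:linear}, $c_N\to c$ in $X(I)$, so $\mu(c_N)\to\mu$ in $L^2(I;V_1)$ by Lemma~\ref{lem:lip}. The functional $\cE$ is continuous on $V_1$ because $|f_0'(s)|\le C(1+|s|^3)$. Hence the identity holds for $c$ as well. Taking $v=\mu$ in \eqref{eq:phase} and $\bw=\bu$ in \eqref{eq:mom}, we find
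\[
\sigma\langle\pa_tc,\mu\rangle=-2\eta\|D_\G\bu\|^2-\sigma M\|\nG\mu\|^2,
\]
which proves the energy equality. The choice $v=1$ gives conservation of mass.

Since $f_0\ge0$, it follows that $\frac{\sigma\eps}2\|\nG c(t)\|^2\le\cE[c_0]\le C(1+R^4)$. The mean of $c$ is constant, so Poincar\'e's inequality yields the last assertion.
\end{proof}

\begin{theorem}[well-posedness and continuous dependence]\label{thm:main}
Let $\G$ be of class $C^2$, let $d\in\{2,3\}$, and let Assumption~\ref{as:pot} hold. For every $T>0$ and $c_0\in H^1(\G)$, problem \eqref{eq:weak} has exactly one weak solution. Its phase field belongs to $C([0,T];H^1(\G))$, and \eqref{eq:laws} holds for all $t\in[0,T]$. Moreover, the solutions with any two data $c_{0,1},c_{0,2}$ of $H^1(\G)$ norm at most $R$ satisfy
\begin{equation}\label{eq:main}
\begin{split}
&\|c_1-c_2\|_{L^\infty(I;H^1(\G))}+\|\pa_t(c_1-c_2)\|_{L^2(I;H^1(\G)')}+\|\mu_1-\mu_2\|_{L^2(I;H^1(\G))}\\
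&\qquad+\|\bu_1-\bu_2\|_{L^2(I;\bH^1(\G))}+\|p_1-p_2\|_{L^2(I;L^2(\G))}\le C_Re^{C_RT}\|c_{0,1}-c_{0,2}\|_{H^1(\G)} .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:equiv} and~\ref{lem:energy}, it remains to solve \eqref{eq:scalar} uniquely in $X(I)$ and to prove \eqref{eq:main}.
\smallskip

\noindent\textbf{Step 1: the contraction estimate.} Given $\rho>0$, choose $\tau=\tau(\rho)\in(0,1]$ with $C_0K_\rho\tau^{1/8}\le\frac12$. Divide $I$ into $n=\lceil T/\tau\rceil$ equal intervals $J_j=(t_{j-1},t_j)$. H\"older's inequality gives $\|\cdot\|_{L^2(J_j)}\le\tau^{1/8}\|\cdot\|_{L^{8/3}(J_j)}$. Therefore, by Lemma~\ref{lem:lip}, all $y,z\in\cB_\rho(J_j)$ satisfy
\begin{equation}\label{eq:contract}
C_0\|F(y)\|_{L^2(J_j;V_{-1})}\le\tfrac12,\qquad C_0\|F(y)-F(z)\|_{L^2(J_j;V_{-1})}\le\tfrac12\|y-z\|_{X(J_j)} .
\end{equation}

\noindent\textbf{Step 2: existence.} Let $\|c_0\|_1\le R$, and take $\rho:=C_0R_1+1$ in Step~1. Suppose that a solution $c$ has been constructed on $[0,t_{j-1}]$; for $j=1$ this just means $c(0)=c_0$. Lemma~\ref{lem:energy} gives $\|c(t_{j-1})\|_1\le R_1$. For $y\in\cB_\rho(J_j)$, let $\Phi(y)$ solve the linear problem of Lemma~\ref{lem:linear} with $g=F(y)$ and initial value $c(t_{j-1})$. By \eqref{eq:linear} and \eqref{eq:contract},
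\[
\|\Phi(y)\|_{X(J_j)}\le C_0R_1+\tfrac12\le\rho,\qquad \|\Phi(y)-\Phi(z)\|_{X(J_j)}\le\tfrac12\|y-z\|_{X(J_j)} .
\]
The fixed point of $\Phi$ continues $c$ to a solution in $X((0,t_j))$. After $n$ steps we have a solution in $X(I)$ whose restriction to each $J_j$ lies in $\cB_\rho(J_j)$.
\smallskip

\noindent\textbf{Step 3: uniqueness.} Now let $\rho$ be arbitrary, and let $c_1,c_2\in X(I)$ be solutions that lie in $\cB_\rho(J_j)$ for every interval of the corresponding partition. Apply \eqref{eq:linear} to $c_1-c_2$ and absorb the nonlinear term by \eqref{eq:contract}. Induction on $j$ gives
\begin{equation}\label{eq:iterate}
\|c_1-c_2\|_{X(J_j)}\le2C_0\|(c_1-c_2)(t_{j-1})\|_1\le(2C_0)^j\|c_{0,1}-c_{0,2}\|_1 .
\end{equation}
This applies to any two solutions once $\rho$ exceeds both of their $X(I)$ norms. Equal data thus give equal solutions.
\smallskip

\noindent\textbf{Step 4: continuous dependence.} By uniqueness, the solutions with data of norm at most $R$ are those built in Step~2. Hence \eqref{eq:iterate} holds with $\rho=C_0R_1+1$, and then $\tau$ and $K_\rho$ depend on $R$ but not on $T$. By Lemma~\ref{lem:lip}, each of the five norms in \eqref{eq:main}, taken over $J_j$, is at most $C_R\|c_1-c_2\|_{X(J_j)}$. Summing \eqref{eq:iterate} over $j\le n$ and using $n\le1+T/\tau$ proves \eqref{eq:main}.
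\end{proof}

\appendix

\section{Auxiliary results}\label{sec:aux}

We derive \eqref{eq:korn} by the usual localization argument; cf.~\cite{ChenJost} and~\cite[Lemma~4.1]{JOR}. The input is Korn's second inequality on a ball $B\subset\R^d$~\cite{Nitsche}:
\[
\|\xi\|_{H^1(B)}\le C_B\big(\|\xi\|_{L^2(B)}+\|\nabla\xi+(\nabla\xi)^T\|_{L^2(B)}\big)\qquad\text{for all }\xi\in H^1(B)^d.
\]

\begin{proof}[Proof of \eqref{eq:korn}]
Cover $\G$ by finitely many patches $\Psi(B)$, where each $\Psi:\overline B\to\G$ is a $C^2$ embedding. For $\bw\in\bH^1_t(\G)$ put $\xi_i:=(\bw\circ\Psi)\cdot\pa_i\Psi$. The tangent frame $(\pa_i\Psi)$ is of class $C^1$, so the $L^2$ and $H^1$ norms of $\xi$ on $B$ are equivalent to those of $\bw$ on the patch. The product rule gives
\[
\tfrac12(\pa_i\xi_j+\pa_j\xi_i)=\pa_i\Psi\cdot\big((D_\G\bw)\circ\Psi\big)\pa_j\Psi+(\bw\circ\Psi)\cdot\pa_{ij}\Psi .
\]
Applying the flat inequality on each patch, we obtain
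\[
\|\bw\|_{\bH^1(\G)}\le C(\|\bw\|+\|D_\G\bw\|).
\]
If \eqref{eq:korn} failed, there would be $\bw_m\in\Hp$ of unit $\bH^1$ norm with $\|D_\G\bw_m\|\to0$. A subsequence converges in $\bL^2(\G)$ by Rellich's theorem, and then in $\bH^1(\G)$ by the last display. Its limit is a nonzero element of $E$ that is orthogonal to $E$, a contradiction.
\end{proof}

\end{document}
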